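\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\new}[1]{{\em #1}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\stb}{\operatorname{stb}}
\newcommand{\sQ}{\mathcal{Q}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\title{Envelope and Decomposition Theorems for the Strong Tree-Breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider tree decompositions of graphs in which every bag is a ball.
The least possible radius is the strong tree-breadth. Leitert and Dragan
conjectured that it is within a constant factor of the tree-breadth, for
which bags need only be contained in balls. We disprove this conjecture:
planar graphs with $n$ vertices, bounded degree and tree-breadth one can
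have strong tree-breadth of order $\sqrt n$. We show more generally that
the worst case for tree-breadth $\rho$ has order exactly $\sqrt{n\rho}$.
The lower bounds rest on a local property of the upper envelope of the
distance cones of the bags. We deduce that the strong tree-breadth can be
approximated within $O(\sqrt n)$ in polynomial time, and that approximating
it within $n^{1/2-\varepsilon}$ is NP-hard.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with tree decompositions whose bags are balls of the
graph metric. We call them \new{ball decompositions}.

The \new{tree-breadth} $\tb(G)$ of a connected graph $G$ is the least
integer $r$ such that $G$ has a tree decomposition in which every bag is
{\em contained in} a ball of radius $r$. The \new{strong tree-breadth}
$\stb(G)$ is obtained by requiring every bag to be {\em equal to} a ball of
radius $r$. Thus, $\tb(G)\leq\stb(G)$. For instance, the closed
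neighbourhoods of the vertices of a tree form a ball decomposition of
radius one. A ball decomposition has a short description, since a bag is
known as soon as its centre and radius are.

Metric conditions on bags were studied by \citet{DG07}, who introduced the
tree-length, in which the diameter of the bags replaces their radius. The
tree-breadth, which is within a factor two of the tree-length, was
introduced by \citet{DK14} in connection with tree spanners. It can be
approximated within a factor $3$, whereas computing it is
NP-hard \citep{DLN16}. Many other parameters are now known to be within
constant factors of these two, see \citet{BS24} and \citet{D25}. In
particular, one loses at most a factor two by measuring distances inside
the bags.

The strong tree-breadth was introduced by \citet{LD16}. They proved that
deciding whether it equals one is NP-complete, and they conjectured that
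\begin{equation}\label{e-conj}
\stb(G)\leq c\,\tb(G)
\end{equation}
for some universal constant $c$. \citet{DL19} established the analogue
of~\eqref{e-conj} for path decompositions, with $c=4$, and derived
constant factor approximation algorithms for the strong path-breadth. The
tree case is taken up again in the concluding questions of \citet{D25}.

We show here that $\stb(G)$ is not bounded by any function of $\tb(G)$.
This is already so for graphs of tree-breadth one, tree-width two and
bounded degree (Theorem~\ref{th-planar} below). We then find the inequality
which must replace~\eqref{e-conj}. Let $S(n,\rho)$ denote the largest
strong tree-breadth of a connected graph with at most $n$ vertices and
tree-breadth at most $\rho$. We prove (Corollary~\ref{cor-sharp}) that
\begin{equation}\label{e-sharp}
\tfrac1{20}\sqrt{n\rho}\;\leq\; S(n,\rho)\;\leq\;31\sqrt{n\rho}
\qquad\text{for all integers }\rho\geq1,\ n\geq81\rho \enspace.
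\end{equation}
The upper bound is constructive, and gives an $O(\sqrt n)$-approximation
algorithm. The exponent $1/2$ of this ratio cannot be lowered unless
$\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{th-approx}).

All the negative results come from one observation. To a ball of centre
$z_t$ and radius $r_t$, we attach the cone $\varphi_t=r_t-d(z_t,\cdot)$, and
to a ball decomposition, the max-plus sum $F=\max_t\varphi_t$. When tall
grids are glued along a short path of the graph, the separation property of
tree decompositions forces $F$ to agree with a {\em single} cone on this
path (Theorem~\ref{th-env}). The grids have small tree-breadth, but they
can prevent $F$ from rising again once it has started to fall. Since
$0\leq F\leq\max_t r_t$, some radius must then be large.

We know of no earlier example in which $\stb/\tb$ is unbounded, and of no
earlier sublinear bound on $\stb$ at fixed tree-breadth. The closest
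positive result is that of \citet{DL19}, who place evenly spaced centres on
a dominating shortest path. Our centres are placed on the layering tree of
\citet{BCD99} and \citet{CD00}, and their spacing varies so that no long
branch starts halfway between two neighbouring centres.

\section{Preliminaries}
\subsection{Tree Decompositions}
Graphs are finite, simple and connected, and have at least two vertices.
We write $d$ for the distance, and $B(z,r)=\{x\mid d(z,x)\leq r\}$. Radii
are nonnegative integers. A \new{tree decomposition} of $G$ consists of a
tree $T$ and of \new{bags} $X_t\subset V(G)$, indexed by the nodes of $T$,
such that every edge of $G$ lies in a bag and, for every vertex $x$, the
nodes $t$ with $x\in X_t$ form a nonempty subtree.

We need two standard properties \citep[Chapter~12]{Diestel}.
\begin{enumerate}
\item[(T1)] Let $st$ be an edge of $T$, and let $T_s\ni s$ and $T_t\ni t$
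be the components of $T-st$. A connected subgraph of $G$ which avoids
$X_s\cap X_t$ cannot meet both a bag of $T_s$ and a bag of $T_t$.
\item[(T2)] Pairwise intersecting connected subgraphs of $G$ meet a common
bag.
\end{enumerate}

In a ball decomposition, $X_t=B(z_t,r_t)$, we allow $r_t$ to depend on $t$.
Our lower bounds apply to $\max_t r_t$, whereas our constructions use a
common radius. Hence, the results are the same whether or not equal radii
are required in the definition of $\stb$.

\subsection{Layering Trees}
The next lemma is known: the construction is that of \citet{BCD99} and
\citet{CD00}, and the estimates are found in \citet{DG07} and
\citet{CDNRV12}. We recall the short argument.

\begin{lem}\label{lem-layer}
Given a graph $G$, one can compute in polynomial time a rooted tree
$\Gamma$, a surjective map $\pi:V(G)\to V(\Gamma)$ and an integer $\Delta$,
with $2\leq\Delta\leq6\tb(G)$, such that
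\begin{equation}\label{e-layer}
d_\Gamma(\pi x,\pi y)\leq d(x,y)\leq d_\Gamma(\pi x,\pi y)+\Delta\;,
\qquad\forall x,y\in V(G)\enspace.
\end{equation}
\end{lem}
\begin{proof}
Fix a vertex $o$, and call $d(o,x)$ the level of $x$. Two vertices of level
$i$ are equivalent if they are joined by a path whose vertices have level
at least $i$. The neighbours of level $i-1$ of a class of level $i$ lie in
one class, its parent. This defines $\Gamma$ and the quotient map $\pi$.
Let $\Delta$ be the maximum of $2$ and of the diameters in $G$ of the
classes. The map $\pi$ sends an edge to an edge or to a node, which gives
the first inequality. For the second, follow shortest paths from $x$ and
$y$ towards $o$ until they enter a common class.

Finally, let $x,y$ be equivalent of level $i$, and take a tree
decomposition whose bags have diameter at most $2\rho$, where
$\rho=\tb(G)$. By (T2), some bag contains a vertex $x'$ of a shortest
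$o$--$x$ path, a vertex $y'$ of a shortest $o$--$y$ path, and a vertex of
level at least $i$. Then $x',y'$ have level at least $i-2\rho$, so that
$d(x,x')$, $d(x',y')$ and $d(y',y)$ are all at most $2\rho$.
\end{proof}

\subsection{Towers}
Let $A$ be a graph, the \new{base}, let $\sQ$ be a family of paths of $A$,
each with one or two edges, and let $H,k\geq1$ be integers. A \new{tower}
over $Q\in\sQ$ is the Cartesian product of $Q$ with the path
$0,1,\ldots,H$, glued to $A$ by identifying $(u,0)$ with $u$. We attach
{\em three} towers over each $Q\in\sQ$, and then replace every edge by a
path of length $k$. The resulting graph is denoted by $G_k(A,\sQ,H)$, and
the subdivided base by $A_k$.

Every vertex $z$ has a \new{height} $h(z)\in\{0,\ldots,kH\}$ and a
\new{foot} $g(z)$, its vertical projection on $A_k$. The \new{interior} of
a tower is the set of its vertices of positive height. Distinct towers have
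disjoint interiors. An edge is either vertical (it changes the height by
one and keeps the foot) or horizontal (it keeps the height and moves the
foot along an edge). Therefore,
\begin{equation}\label{e-coord}
d(x,y)\geq|h(x)-h(y)|+d_{A_k}(g(x),g(y))\enspace,
\end{equation}
and $A_k$ is an isometric subgraph. Below, $V(A)$ and $V(Q)$ always refer
to the original vertices, and not to those created by the subdivision.

\begin{lem}\label{lem-dist}
For every vertex $z$ of $G_k(A,\sQ,H)$ and every $u\in V(A)$,
\begin{equation}\label{e-foot}
d(z,u)=h(z)+d(g(z),u)\enspace.
\end{equation}
Let $W$ be a tower over $Q$ whose interior does not contain $z$, let
$u\in V(Q)$, and let $u^h$ be the vertex of $W$ of foot $u$ and height $h$.
Then,
\begin{equation}\label{e-track}
d(z,u^h)=d(z,u)+h\enspace.
\end{equation}
\end{lem}
\begin{proof}
In~\eqref{e-foot}, the inequality $\geq$ follows from~\eqref{e-coord}.
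Conversely, take a shortest path from $g(z)$ to $u$ in $A_k$. We can copy
it at height $h(z)$ as far as its first original vertex, descend, and
finish in the base.

In~\eqref{e-track}, the inequality $\leq$ is clear. When $h>0$, a path from
$z$ to $u^h$ enters the interior of $W$ for the last time from some
$u'\in V(Q)$. It then uses at least $h$ vertical edges and at least
$d(u',u)$ horizontal edges. Its length is thus at least
$d(z,u')+d(u',u)+h\geq d(z,u)+h$.
\end{proof}

\section{Envelope Theorem and Lower Bounds}
\subsection{Envelope of a Ball Decomposition}
Consider a ball decomposition $X_t=B(z_t,r_t)$, $t\in V(T)$, of
$G_k(A,\sQ,H)$, and set $r=\max_t r_t$. We define on $V(A)$ the
\new{cones} and the \new{envelope}
\[
\varphi_t(u)=r_t-d(z_t,u)\;,\qquad F(u)=\max_t\varphi_t(u)\enspace.
\]
As every vertex lies in a bag,
\begin{equation}\label{e-range}
0\leq F\leq r\enspace.
\end{equation}
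By~\eqref{e-foot}, $\varphi_t$ is a constant minus the distance to
$g(z_t)$. We call $g(z_t)$ the \new{foot} of the cone. The cones and the
envelope are $1$-Lipschitz.

\begin{thm}[Envelope Theorem]\label{th-env}
If $r<kH$, then, for every $Q\in\sQ$, there is a node $t$ such that
$F=\varphi_t$ on $V(Q)$.
\end{thm}
We shall say that such a cone is \new{tight} on $Q$.
\begin{proof}
Fix $Q$. We use the classical device of orienting the edges of $T$ and
taking a sink.

Let $st$ be an edge of $T$. Among the three towers over $Q$, choose one,
$W$, whose interior contains neither $z_s$ nor $z_t$. Its top layer, at
height $kH>r$, is connected and avoids $X_s\cup X_t$. By (T1), it meets the
bags of only one side, say $T_t$. We orient the edge towards $t$, and claim
that
\begin{equation}\label{e-dom}
p\in V(T_s),\quad u\in V(Q),\quad\varphi_p(u)\geq0
\quad\implies\quad\varphi_p(u)\leq\varphi_t(u)\enspace.
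\end{equation}
Indeed, let $h=\varphi_p(u)$, so that $0\leq h<kH$. The vertex $u^h$ of $W$
belongs to $X_p$, by the triangle inequality. Suppose that
$h>\varphi_t(u)$. By~\eqref{e-track}, the vertical path from $u^h$ to the
top of $W$ avoids $X_t$. Its union with the top layer is connected, avoids
$X_s\cap X_t$, and meets bags of both sides. This contradicts (T1), and
proves~\eqref{e-dom}.

Now let $t$ be a node all of whose incident edges are oriented towards it,
and let $u\in V(Q)$. Choose $p$ with $\varphi_p(u)=F(u)\geq0$. If
$p\neq t$, we apply~\eqref{e-dom} to the last edge of the path from $p$ to
$t$. In all cases, $F(u)\leq\varphi_t(u)$.
\end{proof}

\begin{exmp}
On a path $s_0,\ldots,s_{2\ell}$, the balls of radius one centred at the
even vertices form a tree decomposition, with envelope $1,0,1,0,\ldots,1$.
This function agrees with a single cone on every edge, but not on
$s_0,s_1,s_2$. Towers of height at least two over this subpath rule out
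such an envelope.
\end{exmp}

\subsection{A Planar Counterexample}
\begin{thm}[Unboundedness at Tree-Breadth One]\label{th-planar}
For every $H\geq1$, there is a planar graph $G$ with at most $81H^2$
vertices, maximum degree $16$ and tree-width $2$, such that
\[
\tb(G)=1\qquad\text{and}\qquad\stb(G)\geq H\enspace.
\]
\end{thm}
\begin{proof}
A ladder of length $H$ consists of two paths $u_0,\ldots,u_H$ and
$v_0,\ldots,v_H$, together with the rungs $u_jv_j$. Let $A$ be a triangle
with one such ladder glued along each of its edges, this edge being the
rung $u_0v_0$. Let $\sQ$ be the set of all edges of $A$, and let
$G=G_1(A,\sQ,H)$. The base has $3+6H$ vertices, $3+9H$ edges and maximum
degree $4$. Hence, $G$ has $3+6H+6H(3+9H)\leq81H^2$ vertices and maximum
degree $16$.

The graph $G$ is obtained from a triangle by repeatedly gluing a $4$-cycle
$x,y,y',x'$ along an existing edge $xy$. This operation preserves
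planarity. At each step, we append to a bag containing $x,y$ the bag
$\{x,y,x'\}\subset B(x,1)$, followed by $\{y,x',y'\}\subset B(y',1)$. Thus,
$G$ has tree-width $2$ and tree-breadth $1$.

Suppose that $G$ has a ball decomposition with $r<H$. The values of $F$ on
the triangle are three integers differing by at most one, so two of them
are equal. Consider the corresponding ladder, for which $F(u_0)=F(v_0)$.
Two facts hold for the cones:
\begin{enumerate}
\item[(i)] if the foot lies in this ladder, the cone changes by exactly one
along every edge of the ladder;
\item[(ii)] otherwise, it decreases by one from $u_j$ to $u_{j+1}$ and from
$v_j$ to $v_{j+1}$.
\end{enumerate}
Assume that $F(u_j)=F(v_j)=f$, with $j<H$. By Theorem~\ref{th-env}, applied
to $u_ju_{j+1}$ and to $v_jv_{j+1}$, both $F(u_{j+1})$ and $F(v_{j+1})$
belong to $\{f-1,f+1\}$. They differ by at most one, so they are equal. A
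cone which is tight on $u_{j+1}v_{j+1}$ is therefore of type~(ii). Its
value at $u_j$ is $F(u_{j+1})+1\leq f$, whence
$F(u_{j+1})=F(v_{j+1})=f-1$. By induction, $F(u_0)=F(u_H)+H\geq H$, which
contradicts~\eqref{e-range}.
\end{proof}

\begin{rem}
By Lemma~\ref{lem-layer}, these graphs are within additive error $6$ of
trees, and trees have strong tree-breadth one. Unlike bounded tree-breadth,
bounded strong tree-breadth is thus not preserved by uniform
quasi-isometries.
\end{rem}

\subsection{Larger Tree-Breadth}
The previous proof does not survive subdivision, since the midpoint of a
rung is equidistant from its two ends. We use wider towers instead.

\begin{prop}\label{prop-grid}
For all $H,k\geq1$, there is a graph $G$ with at most $30kH^2$ vertices
such that $\tb(G)\leq2k$ and $\stb(G)\geq kH$.
\end{prop}
\begin{proof}
Let $A$ be the path $s_0,\ldots,s_{2H}$, let $\sQ$ consist of its subpaths
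with two edges, and let $G=G_k(A,\sQ,H)$. Before subdivision, there are
$2H+15H(2H-1)\leq30H^2$ edges, and no more vertices than edges. This gives
the bound on the number of vertices.

The subdivided paths of $\sQ$ form a path decomposition of $A_k$. For each
tower, append to the corresponding bag the chain of its storeys, the $i$-th
storey consisting of its vertices of height between $(i-1)k$ and $ik$. A
storey lies within distance $2k$ of the middle of its floor. Hence,
$\tb(G)\leq2k$.

Suppose that $G$ has a ball decomposition with $r<kH$, and set
$\delta_j=F(s_j)-F(s_{j-1})$. Every cone has the form
$s_j\mapsto c-|y-kj|$. Consider one which is tight on
$s_{j-1},s_j,s_{j+1}$. If $y\geq kj$, then $\delta_j=k$, and otherwise,
$\delta_{j+1}=-k$. Thus,
\[
\delta_j\neq k\implies\delta_{j+1}=-k\;,\qquad 1\leq j<2H\enspace.
\]
It follows that $\delta_1=\cdots=\delta_H=k$ or
$\delta_{H+1}=\cdots=\delta_{2H}=-k$. In both cases $F(s_H)\geq kH$, which
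contradicts~\eqref{e-range}.
\end{proof}

\section{Decomposition Theorem and Approximability}
\subsection{Forks and Passages}
Let $G$ be a graph with $n$ vertices, and let $\Gamma,\pi,\Delta$ be given
by Lemma~\ref{lem-layer}. We denote by $\Gamma_v$ the subtree formed by a
node $v$ and its descendants, and by $[v,y]$ the path from $v$ to $y$. Set
\[
\theta=\lceil\sqrt{n\Delta}\,\rceil+\Delta\enspace,
\]
and let $K$ be the set of nodes having a descendant at distance $\theta$.
Every ancestor of a node of $K$ is in $K$. Until the proof of
Theorem~\ref{th-upper}, we assume that $K$ is nonempty, so that it contains
the root.

A \new{fork} is a node with at least two children in $K$. Let $\beta(v)$ be
the number of forks among the proper ancestors of $v$. Each of these forks
has a child in $K$ off the path from the root to $v$. The subtrees of these
children are disjoint, and have more than $\theta$ nodes each. Hence,
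$\beta(v)\leq n/\theta$, and
\begin{equation}\label{e-budget}
\Delta(\beta(v)+1)\leq\theta\;,\qquad\forall v\in V(\Gamma)\enspace.
\end{equation}

A \new{passage} is a descending path $u_0,u_1,\ldots,u_\Delta$ in $K$ such
that none of $u_1,\ldots,u_{\Delta-1}$ is a fork. It is determined by its
first edge, and
\begin{equation}\label{e-passage}
K\cap(\Gamma_{u_1}\setminus\Gamma_{u_\Delta})
=\{u_1,\ldots,u_{\Delta-1}\}\enspace.
\end{equation}

\subsection{Cells and Centres}
We shall cut $\Gamma$ along passages, and place the centres so that each of
these passages lies exactly halfway between two centres. A pair $(v,p)$ is
\new{admissible} if $v\in K$ and $p$ is an integer with
$0\leq p\leq\Delta(\beta(v)+1)$. We start from the root and $p=0$, and
process an admissible pair as follows.
\begin{enumerate}
\item Take a longest descending path from $v$. The \new{centre} $z$ is its
node at distance $p$ from $v$. It exists, since $p\leq\theta$
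by~\eqref{e-budget}.
\item An edge of $\Gamma_v$ is \new{eligible} if it is the first edge of a
passage and does not lie on $[v,z]$. Select the passages
$u_0,\ldots,u_\Delta$ for which $u_0u_1$ is eligible and $[v,u_0]$ has no
eligible edge.
\item The \new{cell} of the pair is $\Gamma_v$ deprived of the subtrees
$\Gamma_{u_\Delta}$ of the selected passages. For each selected passage,
process the \new{child} pair $(u_\Delta,d_\Gamma(z,u_0))$.
\end{enumerate}
The subtrees $\Gamma_{u_1}$ of the passages selected for a given pair are
disjoint, and none of them contains $z$. The next lemma, applied to
$y=u_0$, shows that the child pairs are admissible, because
$\beta(u_0)\leq\beta(u_\Delta)$.

\begin{lem}\label{lem-adm}
Let $(v,p)$ be admissible, with centre $z$. If $y\in K\cap\Gamma_v$ and
$[v,y]$ has no eligible edge, then $d_\Gamma(z,y)\leq\Delta(\beta(y)+1)$.
\end{lem}
\begin{proof}
Let $w$ be the last common node of $[v,y]$ and $[v,z]$. If $y=w$, then
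$d_\Gamma(z,y)\leq p$, and we are done. Otherwise, let $q$ be the number of
forks strictly between $w$ and $y$. The path $[w,y]$ lies in $K$ and shares
no edge with $[v,z]$, so it contains no passage. The $q$ forks therefore
cut it into pieces of length less than $\Delta$, and
$d_\Gamma(w,y)\leq\Delta(q+1)$. This settles the case $w=z$.

If $w\neq z$, the child of $w$ towards $z$ lies on a longest descending
path from $w$. As the child towards $y$ is in $K$, so is the child towards
$z$. Thus, $w$ is a fork, $\beta(y)\geq\beta(v)+q+1$, and
\[
d_\Gamma(z,y)\leq p+\Delta(q+1)\leq\Delta(\beta(v)+q+2)
\leq\Delta(\beta(y)+1)\enspace.\qedhere
\]
\end{proof}

The cells partition $V(\Gamma)$, and the child relation arranges them in a
rooted tree $T$. The cell of $(v,p)$ and its descendants in $T$ partition
$\Gamma_v$.

\begin{lem}\label{lem-radius}
If $y$ lies in a cell with centre $z$, then
$d_\Gamma(z,y)\leq2\theta+\Delta-1$.
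\end{lem}
\begin{proof}
Let $(v,p)$ be the pair of the cell, and let $y_0$ be the last node of
$[v,y]$ in $K$. By definition of $K$, $d_\Gamma(y_0,y)\leq\theta$. If
$[v,y_0]$ has no eligible edge, then $d_\Gamma(z,y_0)\leq\theta$, by
Lemma~\ref{lem-adm} and~\eqref{e-budget}. Otherwise, its first eligible
edge starts a selected passage. By~\eqref{e-passage}, $y_0$ is one of
$u_1,\ldots,u_{\Delta-1}$, so that
$d_\Gamma(z,y_0)\leq d_\Gamma(z,u_0)+\Delta-1\leq\theta+\Delta-1$.
\end{proof}

\begin{lem}\label{lem-mono}
Let $y$ lie in the cell $C_0$. Let $C\neq C_0$ be a cell, and let $C'$ be
its neighbour towards $C_0$ in $T$. If $C'\neq C_0$, the centres of $C$ and
$C'$ satisfy
\[
d_\Gamma(y,z_{C'})+\Delta\leq d_\Gamma(y,z_C)\enspace.
\]
\end{lem}
\begin{proof}
One of $C,C'$ is the parent of the other. Let $z$ be the centre of the
parent, $z'$ that of the child, and $u_0,\ldots,u_\Delta$ the passage
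between them. By construction,
\[
z\notin\Gamma_{u_1}\;,\qquad z'\in\Gamma_{u_\Delta}\;,\qquad
d_\Gamma(z,u_0)=d_\Gamma(z',u_\Delta)=:p'\enspace.
\]
If $C'$ is the child, then $y\in\Gamma_{u_\Delta}$, and
\[
d_\Gamma(y,z)=d_\Gamma(y,u_\Delta)+\Delta+p'\geq d_\Gamma(y,z')+\Delta
\enspace.
\]
If $C'$ is the parent, then $y\notin\Gamma_{u_\Delta}$. Moreover,
$\Gamma_{u_1}\setminus\Gamma_{u_\Delta}\subset C'$ and $y\notin C'$. Hence,
$y\notin\Gamma_{u_1}$, and
\[
d_\Gamma(y,z')=d_\Gamma(y,u_0)+\Delta+p'\geq d_\Gamma(y,z)+\Delta
\enspace.\qedhere
\]
\end{proof}

\subsection{Decomposition Theorem}
\begin{thm}[Decomposition Theorem]\label{th-upper}
Every graph $G$ with $n$ vertices has a decomposition into balls of a
common radius $R\leq31\sqrt{n\tb(G)}$, which can be computed in polynomial
time.
\end{thm}
\begin{proof}
Set $R=2\theta+2\Delta$ and $\rho=\tb(G)$. Since $\Delta\leq6\rho$ and
$1\leq\rho\leq n$,
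\[
R\leq2\sqrt{n\Delta}+4\Delta+2\leq5\sqrt{n\rho}+26\rho\leq31\sqrt{n\rho}
\enspace.
\]
If $K$ is empty, the ball of radius $R$ centred at the root vertex is the
whole graph. Otherwise, choose for each cell $C$ a vertex $x_C$ with
$\pi x_C=z_C$, and assign to the node $C$ of $T$ the bag $B(x_C,R)$.

Let $x$ be a vertex, and let $C_0$ be the cell of $\pi x$. By
Lemma~\ref{lem-radius} and~\eqref{e-layer}, $d(x,x_{C_0})\leq R-1$. The bag
of $C_0$ thus contains $x$ and all its neighbours. Suppose now that $x$
lies in the bag of $C\neq C_0$, and let $C'$ be the next cell towards
$C_0$. Either $C'=C_0$, or, by Lemma~\ref{lem-mono} and~\eqref{e-layer},
\[
d(x,x_{C'})\leq d_\Gamma(\pi x,z_{C'})+\Delta\leq d_\Gamma(\pi x,z_C)
\leq d(x,x_C)\leq R\enspace.
\]
In both cases, $x$ lies in the bag of $C'$. Hence, the bags containing $x$
form a subtree. There are at most $n$ cells, and each is found in
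polynomial time. The value of $\rho$ is not needed in the construction.
\end{proof}

\begin{cor}[Order of Growth]\label{cor-sharp}
The inequalities~\eqref{e-sharp} hold.
\end{cor}
\begin{proof}
The upper bound is Theorem~\ref{th-upper}. When $\rho=1$, we use
Theorem~\ref{th-planar} with $H=\lfloor\sqrt n/9\rfloor\geq\sqrt n/18$.
When $\rho\geq2$, we use Proposition~\ref{prop-grid} with
$k=\lfloor\rho/2\rfloor\geq\rho/3$ and
$H=\lfloor\sqrt{n/(30k)}\rfloor\geq1$. Then,
$kH\geq\frac12\sqrt{n\rho/90}\geq\frac1{20}\sqrt{n\rho}$.
\end{proof}

\subsection{Application: Approximating the Strong Tree-Breadth}
We now arrange the towers so that the envelope can rise again only by
satisfying a Boolean formula.

Let $\Phi$ be a 3-CNF formula with clauses $C_1,\ldots,C_m$, and let
$H\geq3$. A \new{block} consists of:
\begin{itemize}
\item[-] a path $c,a,a_0,w,b_0,b,c'$, and a vertex $e$ adjacent to $w$;
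\item[-] vertices $a_1,\ldots,a_m$ adjacent to $a$, and $b_1,\ldots,b_m$
adjacent to $b$;
\item[-] for each occurrence of a literal in $C_j$, a vertex $\lambda$,
adjacent to $e$, to $a_j,\ldots,a_m$, to $b_1,\ldots,b_j$, and to a new
leaf $\lambda^*$.
\end{itemize}
We call the vertices $\lambda$ \new{occurrences}. An occurrence is adjacent
to both $a_j$ and $b_j$ exactly when it belongs to $C_j$.

The base $A$ is a chain of $2H$ blocks, the vertex $c'$ of each block being
the vertex $c$ of the next. It is bipartite, one side consisting of the
vertices $a,w,b$ and of the occurrences. The paths
$c,a,a_0,w,b_0,b,c'$ join up into a path of length $12H$, the
\new{spine}. The family $\sQ$ consists of:
\begin{enumerate}
\item[(Q1)] the subpaths of the spine with two edges whose middle vertex is
not a $w$;
\item[(Q2)] in each block, the paths $c,a,a_j$ and $b_j,b,c'$, for
$1\leq j\leq m$;
\item[(Q3)] in each block, the paths $a_j,\lambda,b_j$, where $\lambda$ is
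an occurrence in $C_j$;
\item[(Q4)] in each block, the paths $\lambda,e,\mu$, where $\lambda,\mu$
are occurrences of opposite literals.
\end{enumerate}
The graph $G_\Phi=G_1(A,\sQ,H)$ has $O(m^2H^2)$ vertices. Its tree-breadth
is at most $3$. Indeed, each block lies in $B(w,3)$, and we can take as
bags the blocks, the paths of type (Q1) centred at their junctions, and the
storeys of the towers.

\begin{prop}\label{prop-yes}
If $\Phi$ is satisfiable, then $\stb(G_\Phi)\leq4$.
\end{prop}
\begin{proof}
Fix a satisfying assignment, and a true occurrence $\lambda_j$ in each
clause $C_j$. The \new{main path} of the decomposition has for centres,
block after block, $c,\lambda_1^*,\ldots,\lambda_m^*,c'$, a junction vertex
being listed once. In a block, the distances to these centres are as
follows, for $1\leq i\leq m$.
\[
\begin{array}{c|ccc}
u&d(u,c)&d(u,\lambda_j^*)&d(u,c')\\ \hline
c&0&4&6\\
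a&1&3&5\\
a_0&2&4&4\\
a_i&2&2\text{ if }j\leq i,\text{ else }4&4\\
w&3&3&3\\
e&4&2&4\\
\mu&3&1\text{ if }\mu=\lambda_j,\text{ else }3&3\\
\mu^*&4&0\text{ if }\mu=\lambda_j,\text{ else }4&4\\
b_i&4&2\text{ if }j\geq i,\text{ else }4&2\\
b_0&4&4&2\\
b&5&3&1\\
c'&6&4&0
\end{array}
\]
Since the junctions are cut vertices of $A$, the table yields two
properties.
\begin{enumerate}
\item[(i)] For every $u\in V(A)$, the distances from $u$ to the successive
centres of the main path are first nonincreasing, then nondecreasing.
\item[(ii)] For every $Q\in\sQ$, one main centre $z_Q$ is a nearest main
centre for all three vertices of $Q$. It is within distance $3$ of the
middle vertex of $Q$.
\end{enumerate}
In (ii), we take for types (Q1) and (Q2) the junction or end vertex, $c$ or
$c'$, nearest to the middle of $Q$. For type (Q3), we take $\lambda_j^*$.
For type (Q4), at most one of $\lambda,\mu$ is among the $\lambda_j$. We
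take its leaf if there is one, and $\lambda_1^*$ otherwise.

For each tower over $Q$, let $g$ be the middle vertex of $Q$. We append to
the node $z_Q$ a \new{side chain}, whose centres are the vertices
$(g,3),(g,4),\ldots,(g,H)$ of this tower. All bags are balls of radius $4$.
Every edge of $A$ has an end within distance $3$ of a main centre, so it
lies in a bag. Every edge of a tower lies in a bag of its side chain.

It remains to see that the bags containing a vertex $x$ form a subtree. On
the main path, they form an interval, possibly empty, by (i)
and~\eqref{e-foot}. If $x$ is not in the interior of a given tower, then,
by~\eqref{e-track} and (ii),
\[
d(x,(g,j))=d(x,g)+j\geq d(x,z_Q)\;,\qquad j\geq3\enspace.
\]
The bags of this side chain which contain $x$ thus form an initial segment,
and if it is nonempty, $x$ lies in the bag of $z_Q$. Finally, let $x=(u,h)$
be in the interior of the tower. Then $d(x,(g,j))=|h-j|+d(u,g)$, so the
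bags of the side chain which contain $x$ form an interval. If $x$ also lies
in a main bag, it lies in that of $z_Q$, by (ii), and $h\leq4$. Then
$d(x,(g,3))\leq4$, so the two intervals are joined by an edge of the tree.
\end{proof}

\begin{prop}\label{prop-no}
If $\stb(G_\Phi)<H$, then $\Phi$ is satisfiable.
\end{prop}
\begin{proof}
Take a ball decomposition with $r<H$, so that Theorem~\ref{th-env} applies.
Since $A$ is bipartite, $F$ changes by exactly one along each edge of a
path of $\sQ$. We use repeatedly that a vertex other than the foot of a
cone has a neighbour, on a shortest path to the foot, at which the cone is
larger by one. We also use the following property.
\begin{enumerate}
\item[($*$)] If the middle vertex of $Q\in\sQ$ is an $a$, a $b$ or a
junction, then $F$ is smaller at one of the ends of $Q$ than at the middle.
\end{enumerate}
Indeed, the middle vertex separates the two ends in $A$, so one end is
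farther than the middle from the foot of a tight cone.

We first locate a suitable block. Start at the middle of the spine. As long
as some spine vertex within five steps has a smaller value of $F$, move to
it. By~\eqref{e-range}, there are at most $H-1$ moves. We end at a vertex
$s$, more than five steps from the ends of the spine, which minimizes $F$
among the spine vertices within five steps. By ($*$), $s$ is the vertex
$a_0$, $w$ or $b_0$ of some block. We work in this block from now on.

Assume that $s\in\{w,b_0\}$. If $F(c')<F(b)$, then, by ($*$), $F$ decreases
during two more steps. It reaches the value $F(b)-3<F(s)$ within five steps
of $s$, which is impossible. Thus, $F(c')>F(b)$, and ($*$) gives
\begin{equation}\label{e-right}
F(b_j)=F(b)-1\;,\qquad0\leq j\leq m\enspace.
\end{equation}
If $s=b_0$, a cone $\varphi$ which is tight on $w,b_0,b$ satisfies
$\varphi(w)=\varphi(b)$. By~\eqref{e-right}, its foot is $b$ or lies beyond
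$b$, on the side of $c'$. But then $\varphi(w)=\varphi(b)-2$. Hence,
$s\neq b_0$. The mirror argument shows that $s\neq a_0$, and
gives the analogue of~\eqref{e-right} at $a$. So $s=w$ and, setting
$f=F(w)+2$,
\begin{equation}\label{e-valley}
F(a)=F(b)=f\;,\quad F(a_j)=F(b_j)=f-1\ \ (0\leq j\leq m)\;,\quad
F(e)\leq f-1\enspace.
\end{equation}

Every occurrence $\lambda$ satisfies $F(\lambda)\leq f$. We call it
\new{chosen} if $F(\lambda)=f$. By~\eqref{e-valley}, the only neighbour of
$\lambda$ at which a cone can take the value $f+1$ is the leaf $\lambda^*$.
Therefore,
\begin{equation}\label{e-chosen}
\varphi(\lambda)=f\implies\text{the foot of $\varphi$ is $\lambda$ or
$\lambda^*$}\enspace.
\end{equation}
Applying this to a cone which is tight on a path of type (Q4), we see that
occurrences of opposite literals cannot both be chosen.

Finally, fix $j$, and let $\varphi$ be tight on a path of type (Q3), so
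that $\varphi(a_j)=\varphi(b_j)=f-1$. Its foot is neither $a_j$ nor $b_j$,
so each of these vertices has a neighbour at which $\varphi=f$. These
neighbours cannot be $a$ and $b$. Indeed, $\varphi(a)=\varphi(b)$ would
prevent the foot from being $a$ or lying beyond $a$, so that
$\varphi(a_i)=f+1$ for some $0\leq i\leq m$, against~\eqref{e-valley}.
Hence, $\varphi(\mu)=f$ for some occurrence $\mu$, which is chosen.
By~\eqref{e-chosen}, the equalities $\varphi(a_j)=\varphi(b_j)=f-1$ force
$\mu$ to be adjacent to both $a_j$ and $b_j$, that is, to belong to $C_j$.
The chosen occurrences are thus consistent and meet every clause.
\end{proof}

\begin{thm}[Approximation Threshold]\label{th-approx}
The strong tree-breadth of a graph with $n$ vertices can be approximated
within a factor $31\sqrt n$ in polynomial time. For every fixed
$0<\varepsilon<1/2$, approximating it within a factor
$n^{1/2-\varepsilon}$ is NP-hard, even for graphs of tree-breadth at
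most $3$.
\end{thm}
\begin{proof}
The first assertion follows from Theorem~\ref{th-upper}, since
$\sqrt{\tb(G)}\leq\stb(G)$. For the second, take
$H=m^{\lceil1/\varepsilon\rceil}$. The graph $G_\Phi$ is built in
polynomial time and has $n=O(H^{2+2\varepsilon})$ vertices, so that
$n^{1/2-\varepsilon}=O(H^{1-\varepsilon})$. Repeating clauses if necessary,
we may assume $m$ so large that $4n^{1/2-\varepsilon}<H$. By
Propositions~\ref{prop-yes} and~\ref{prop-no}, an approximation within
$n^{1/2-\varepsilon}$ then decides whether $\Phi$ is satisfiable.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Berger and Seymour(2024)]{BS24}
E.~Berger and P.~Seymour (2024). Bounded-diameter tree-decompositions.
{\em Combinatorica} 44. arXiv:2306.13282.

\bibitem[Brandst\"adt et~al.(1999)]{BCD99}
A.~Brandst\"adt, V.~Chepoi and F.~F. Dragan (1999). Distance approximating
trees for chordal and dually chordal graphs. {\em J. Algorithms} 30,
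166--184.

\bibitem[Chepoi and Dragan(2000)]{CD00}
V.~Chepoi and F.~F. Dragan (2000). A note on distance approximating trees
in graphs. {\em European J. Combin.} 21, 761--766.

\bibitem[Chepoi et~al.(2012)]{CDNRV12}
V.~Chepoi, F.~F. Dragan, I.~Newman, Y.~Rabinovich and Y.~Vax\`es (2012).
Constant approximation algorithms for embedding graph metrics into trees
and outerplanar graphs. {\em Discrete Comput. Geom.} 47, 187--214.

\bibitem[Diestel(2010)]{Diestel}
R.~Diestel (2010). {\em Graph Theory}, 4th edition. Springer.

\bibitem[Dourisboure and Gavoille(2007)]{DG07}
Y.~Dourisboure and C.~Gavoille (2007). Tree-decompositions with bags of
small diameter. {\em Discrete Math.} 307, 2008--2029.

\bibitem[Dragan(2025)]{D25}
F.~F. Dragan (2025). Graph parameters that are coarsely equivalent to
tree-length. arXiv:2502.00951.

\bibitem[Dragan and K\"ohler(2014)]{DK14}
F.~F. Dragan and E.~K\"ohler (2014). An approximation algorithm for the
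tree $t$-spanner problem on unweighted graphs via generalized chordal
graphs. {\em Algorithmica} 69, 884--905.

\bibitem[Ducoffe et~al.(2016)]{DLN16}
G.~Ducoffe, S.~Legay and N.~Nisse (2016). On computing tree and path
decompositions with metric constraints on the bags. arXiv:1601.01958.

\bibitem[Ducoffe and Leitert(2019)]{DL19}
G.~Ducoffe and A.~Leitert (2019). Equivalence between pathbreadth and
strong pathbreadth. {\em Discrete Appl. Math.} 262, 185--188.

\bibitem[Leitert and Dragan(2016)]{LD16}
A.~Leitert and F.~F. Dragan (2016). On strong tree-breadth. In
{\em Combinatorial Optimization and Applications (COCOA 2016)}, Lecture
Notes in Comput. Sci. 10043, Springer, 62--76.
\end{thebibliography}
\end{document}
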